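\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{notat}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Common approximants and commensurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two continued fraction algorithms attached to arbitrary non-uniform Fuchsian lattices, assuming only the usual properties of Dirichlet and Legendre. Almost every point has infinitely many common approximants if the lattices are commensurable, and finitely many if they are not. In both cases the exceptional set has Hausdorff dimension less than one. The proof gives a power saving for the number of cusps shared by incommensurable lattices. For the Rosen and Veech algorithms, compared by Arnoux and Schmidt, we find the common approximants of every point, their almost sure frequency, and the exceptional set, whose dimension lies strictly between $1/2$ and $1$.
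\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\em Can one tell from their approximants whether two continued fraction algorithms come from commensurable groups?} Arnoux and Schmidt \cite{AS} compared the Rosen fractions \cite{Ro} of even index with the Veech fractions of Arnoux and Hubert \cite{AH}. They realized both algorithms by cross-sections of the geodesic flow on a single surface, and deduced that almost every real number has infinitely many approximants common to the two. Their theorem treats one pair of algorithms for each index. It does not describe the exceptional set, nor say whether commensurability is necessary.

We show that commensurability is necessary and sufficient, for all non-uniform lattices and all algorithms with two classical approximation properties. We then return to the Rosen and Veech algorithms and compare them at every point.

\begin{rem}\label{r:cusps}
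Common approximants are common cusps, but cusps alone do not detect commensurability. Long and Reid \cite{LR} found lattices, incommensurable with the modular group, whose cusp set is $\mathbb Q\cup\{\infty\}$. By Leutbecher \cite{Le}, every rational number is also a cusp of the non-arithmetic Hecke group of index $5$. The denominators must therefore be taken into account.
\end{rem}

\begin{notat}
Let $G=\PSL(2,\R)$, with M\"obius action $M\cdot x$ and operator norm $\|M\|$. Two subgroups are {\em commensurable} if their intersection has finite index in both; no conjugation is allowed. A {\em cusped lattice} is a lattice $\Gamma\subset G$ with $\infty$ as a parabolic fixed point. For a real point $p\in\Gamma\cdot\infty$, choose $M\in\Gamma$ with $M\cdot p=\infty$, of bottom row $(c,d)$, and set
\[
D_\Gamma(p)=|c|,\qquad \theta_\Gamma(x,p)=D_\Gamma(p)^2\,|x-p|.
\]
These do not depend on the choice of $M$. We write $\dim$ for Hausdorff dimension and $\lambda$ for area.
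\end{notat}

\begin{defin}[Regular algorithm]
An {\em algorithm} for a cusped lattice $\Gamma$, on a bounded interval $J$, assigns to each $x\in J$ outside a countable set a set of real points of $\Gamma\cdot\infty$, the {\em approximants} of $x$. For a piecewise M\"obius map $f$, with $f^j(x)=M_j\cdot x$ and $M_j$ the product of the matrices of the first $j$ steps, these are the points $M_j^{-1}\cdot\infty$. The algorithm is {\em regular} if it has the following two properties.
\begin{itemize}
\item {\em Dirichlet:} for each $x$, the function $\theta_\Gamma(x,\cdot)$ is bounded on the approximants of $x$.
\item {\em Legendre:} there is an $\ell>0$ such that, for each $x$, all but finitely many $p$ with $\theta_\Gamma(x,p)<\ell$ are approximants of $x$.
\end{itemize}
\end{defin}

The ordinary and the Rosen continued fractions are regular, see \cite{Ro,Na}. So are the two maps of \cite{AS}, by Lemma~\ref{l:regular} below. Our main result is the following dichotomy.

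\begin{thm}\label{t:main}
Consider two regular algorithms on $J$, for cusped lattices $\Gamma_1$ and $\Gamma_2$. Let $\mathcal C$ be the set of $x\in J$ with infinitely many common approximants.
\begin{enumerate}
\item If $\Gamma_1$ and $\Gamma_2$ are commensurable, then $\dim(J\setminus\mathcal C)<1$.
\item If they are not commensurable, then $\dim\mathcal C<1$.
\end{enumerate}
In particular, $\mathcal C$ has positive measure if and only if it has full measure, if and only if the lattices are commensurable.
\end{thm}

For example, outside a set of dimension less than one, only finitely many ordinary convergents of $x$ are Rosen convergents of index $5$.

Part (1) uses only the Legendre property, and part (2) only the Dirichlet property. Neither can be omitted. The ordinary convergents of even rank and those of odd rank are disjoint; and, for the groups of Remark~\ref{r:cusps}, one could declare every rational to be an approximant. The bound $1$ in part (2) cannot be lowered, see Section~\ref{ss:sharp}. For commensurable maps of first return type in the sense of \cite{AS}, Proposition~\ref{p:freq} gives the exact frequency of the common approximants.

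\subsection{Common cusps and spectral gap}
Part (1) of Theorem~\ref{t:main} follows quickly from a theorem of Einsiedler, Kadyrov and Pohl \cite{EKP}. The main work is in part (2), which comes from a counting statement.

\begin{thm}\label{t:count}
Let $\Gamma_1,\Gamma_2$ be incommensurable cusped lattices. There is an $\eta>0$ such that, for every bounded interval $J$,
\[
\#\{\,p\in J\cap\Gamma_1\cdot\infty\cap\Gamma_2\cdot\infty \;:\; D_{\Gamma_1}(p)\le T,\ D_{\Gamma_2}(p)\le T\,\}=O(T^{2-\eta}).
\]
\end{thm}

For commensurable lattices this number is of order $T^2$. Three nearby common cusps determine the relative position of the two lattices, and this reduces Theorem~\ref{t:count} to counting in cosets of $\Gamma_1\cap\Gamma_2$. We then prove that $L^2((\Gamma_1\cap\Gamma_2)\backslash G)$ has a spectral gap. That proof is by compactness, and gives no explicit value of $\eta$.

\begin{rem}
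The closest result to this spectral gap that we know is due to Solan \cite{So}. It bounds away from $1$ the critical exponent of the intersection of $\SL(2,\R)$ with the conjugates of a geometrically finite Kleinian group, whenever this intersection is not a lattice. Solan uses Ratner's theorem, whereas we use all the places of a number field at once. Passing to an invariant measure on a projective bundle is a device from the proofs of superrigidity; see \cite{Zi}, and especially Bader, Fisher, Miller and Stover \cite{BFMS}.
\end{rem}

\subsection{Comparing the Rosen and Veech algorithms}
We recall the maps of \cite{AS}.

\begin{notat}
Let $q=2n\ge6$, $t=\pi/q$, $m=\cot t$, $\mu=2m$ and $I=[-m,m]$. Let $P$ be the translation by $\mu$, let $U$ be the rotation with $U\cdot\cot\vartheta=\cot(\vartheta+t)$, and let $R=U^2$. The group $H=\langle P,U\rangle$ is conjugate to the Hecke group of index $q$, and $V=\langle P,R\rangle$ has index two in $H$.
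\end{notat}

\begin{defin}[Rosen and Veech maps]
For $x\in I\setminus H\cdot\infty$, set
\[
k(x)=P^{l}U^{-\sign x}\cdot x,\qquad a(x)=P^{l'}R^{j}\cdot x,
\]
where $R^j$ is the power of $R$ with $R^j\cdot x\notin I$, and the integers $l,l'$ are chosen so that the values lie in $I$. The {\em conjugate Rosen map} is $r=k^2$. The {\em Veech map} $v$ is obtained from $a$ by merging into one step each maximal run of steps of matrix $PR^{-1}$, and each maximal run of steps of matrix $P^{-1}R$. Both $r$ and $v$ are algorithms for $V$.
\end{defin}

\begin{thm}\label{t:RV}
For $x\in I\setminus H\cdot\infty$, write $x_i=k^i(x)$.
\begin{enumerate}
\item The $j$th approximant of $r$ is an approximant of $v$ if and only if $x_{2j-2}\,x_{2j-1}<0$ or $|x_{2j-1}|>\cot 2t$. The $r$- and $v$-orbits of $x$ meet at each common approximant.
\item There are only finitely many common approximants if and only if, from some index on, the $x_i$ have constant sign and those of odd index satisfy $|x_i|<\cot 2t$. The set $E_q$ of such $x$ satisfies $1/2<\dim E_q<1$.
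\item For almost every $x$, the common approximants have frequencies
\[
\frac{\log\big(2\cos t\,(1+\cos t)\big)}{\log\cot(t/2)}
\qquad\text{and}\qquad
\frac{\log\big(2\cos t\,(1+\cos t)\big)}{\log(8\cos^2t)}
\]
among the approximants of $r$ and of $v$, respectively.
\end{enumerate}
\end{thm}

Thus ``almost every'' cannot be replaced by ``every'' in the theorem of \cite{AS}, for any $q$.

\subsection{Outline}
Section~\ref{s:RV} locates the Rosen and Veech approximants in the Farey graph. Section~\ref{s:gap} establishes the spectral gap, and Section~\ref{s:count} deduces Theorem~\ref{t:count}. In Section~\ref{s:first} we compute frequencies for maps of first return type. Section~\ref{s:comp} completes the proofs of Theorems~\ref{t:main} and~\ref{t:RV}.

\section{The Rosen and Veech approximants}\label{s:RV}

\subsection{Background}
Let $\Pi$ be the ideal $q$-gon with vertices $U^j\cdot\infty=\cot jt$. Its $H$-translates tile the upper half-plane. Their sides are the edges of the {\em Farey graph}, with vertex set $H\cdot\infty$. Up to an affine change of variable, this is the graph by which Short and Walker \cite{SW} study the Rosen fractions. The edges at $\infty$ are the vertical lines above the odd multiples of $m$. Call the vertices in $V\cdot\infty$ {\em black}, and the others {\em white}. Each edge has one end of each color.

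Fix $x\in I$ which is not a vertex, and let $L_x$ be the vertical line from $\infty$ down to $x$. A vertex is {\em visible} if it is an end of an edge crossed by $L_x$. For each real vertex $p$ there is a unique $M\in H$ with $M\cdot p=\infty$ and $M\cdot x\in I$; we call it {\em the matrix of} $p$. The geodesic $M\cdot L_x$ joins $M\cdot\infty$ to $M\cdot x$, so
\begin{equation}\label{e:visible}
p\text{ is visible}\iff |M\cdot\infty|>m .
\end{equation}
Direct calculation also gives $\theta_H(x,p)=|M\cdot x-M\cdot\infty|^{-1}$. For black $p$, we have $M\in V$ and $\theta_V=\theta_H$.

\subsection{The Veech approximants}

\begin{lem}\label{l:veech}
The approximants of $a$ are the visible black vertices. If such a vertex, of matrix $M$, is not an approximant of $v$, then $M\cdot x$ and $M\cdot\infty$ have the same sign, and $|M\cdot\infty|<\mu$.
\end{lem}

\begin{proof}
The line $L_x$ leaves $\Pi$ through the side lying above $x$. The black end of this side is $R^{-j}\cdot\infty$, where $R^j\cdot x\notin I$, and this is the first approximant. After applying $P^{l'}R^j$, the line crosses $|l'|$ vertical edges, all ending at the image of this vertex. It then enters $\Pi$, and leaves through the side above $a(x)$. Induction gives the first statement.

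The map $v$ skips a vertex exactly when the steps of $a$ arriving at it and leaving it are both $PR^{-1}$, or both $P^{-1}R$. By symmetry, consider the first case. From the leaving step, $M\cdot x>\cot 3t\ge0$. Before the arriving step the image of $\infty$ was outside $I$, so
\[
M\cdot\infty\in PR^{-1}\cdot(\PP^1(\R)\setminus I)=(m,\ \mu-\cot3t)\subset(0,\mu).\qedhere
\]
\end{proof}

\subsection{The Rosen approximants}
Let $s_i=\sign x_i$, so that
\[
x_{i+1}=P^{-s_il_i}U^{-s_i}\cdot x_i\qquad\text{with } l_i\ge0.
\]
Let $M_i$ be the product of the first $i$ of these matrices, and put $\delta_i=M_i\cdot\infty$ and $u_i=M_i^{-1}\cdot\infty$. The vertex $u_i$ is black exactly when $i$ is even, and $u_{2j}$ is the $j$th approximant of $r$. Finally, set
\[
\beta=\cot(t/2)=\mu+\tan(t/2).
\]

\begin{lem}\label{l:rosen}
Let $i\ge1$. If $\delta_i$ has the sign of $x_i$, then $|\delta_i|\ge\beta$. The vertex $u_{i+1}$ is visible if and only if $|x_i|>\cot 2t$ or $s_i\ne s_{i-1}$.
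\end{lem}

\begin{proof}
Write $|x_i|=\cot\vartheta$, with $jt<\vartheta<(j+1)t$ and $1\le j\le n-1$. Then $l_i\ge1$ exactly when $j=1$, that is, when $|x_i|>\cot2t$. We prove by induction on $i\ge 0$ that
\begin{equation}\label{e:inv}
s_i\delta_i=\cot\psi_i\qquad\text{with}\qquad -(n-j-\tfrac12)\,t\le\psi_i\le t/2 .
\end{equation}
This holds for $i=0$, with $\psi_0=0$. Assuming it for $i$, we have
\[
s_i\delta_{i+1}=\cot(\psi_i-t)-l_i\mu,\qquad -(n-j+\tfrac12)\,t\le\psi_i-t\le-t/2 .
\]
If $j\ge2$, then $l_i=0$, the sign is unchanged, and $j$ decreases by one; thus \eqref{e:inv} persists. If $j=1$, then $s_i\delta_{i+1}\le-\tan(t/2)-\mu=-\beta$. We may then take $|\psi_{i+1}|\le t/2$, and \eqref{e:inv} persists whatever the new sign. Note that $s_i\delta_{i+1}<0$ in both cases.

The first statement follows from \eqref{e:inv}. For the second, we use \eqref{e:visible}. If $l_i\ge1$, then $|\delta_{i+1}|\ge\beta>m$. If $l_i=0$, then $|\delta_{i+1}|>m$ if and only if $\psi_i>0$, that is, $s_i\delta_i>0$. Since $s_{i-1}\delta_i<0$, this means $s_i\ne s_{i-1}$.
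\end{proof}

\begin{lem}\label{l:regular}
The algorithms $r$ and $v$ are regular.
\end{lem}

\begin{proof}
By \eqref{e:inv}, $|x_i-\delta_i|\ge\min(\beta-m,\tan(3t/2))$. This is the Dirichlet property for $r$. An approximant of $a$ has $M\cdot\infty\notin I$, so $\theta$ is large only when $M\cdot x$ and $M\cdot\infty$ are both near the same endpoint of $I$. The arriving and leaving steps are then both $PR^{-1}$ or both $P^{-1}R$, and $v$ skips the vertex. This is the Dirichlet property for $v$.

Now let $p$ be black, of matrix $M$, with $\theta_V(x,p)<1/(2\mu)$. Then $|M\cdot\infty|>3m$, so $p$ is an approximant of $v$ by Lemma~\ref{l:veech}. Moreover $L_x$ crosses two consecutive edges at $p$; call their white ends $w$ and $w'$. The $u_i$ are the Rosen convergents in the coordinate of $I$, see \cite[\S4.1]{AS}. They converge to $x$, and by \cite[Theorem~1.1]{SW} they form a path from $\infty$ each of whose finite pieces is a shortest path in the Farey graph. This path contains an end of each edge crossed by $L_x$. If it omitted $p$, it would contain both $w$ and $w'$. But the only shortest path between these is $w,p,w'$, since the faces have more than four sides. Hence $p=u_i$ for some $i$, which is even because $p$ is black.
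\end{proof}

\section{The intersection of two lattices}\label{s:gap}

\subsection{Background}
A discrete subgroup $\Delta\subset G$ is {\em co-amenable in} $G$ if $L^2(\Delta\backslash G)$ has almost invariant vectors. A subgroup $\Delta$ of a discrete group $\Gamma$ is {\em co-amenable in} $\Gamma$ if $\Gamma/\Delta$ has a $\Gamma$-invariant mean. In that case, any action of $\Gamma$ on a compact space in which $\Delta$ fixes a point preserves a probability measure. Co-amenability is transitive and passes to larger subgroups; see \cite{Ey}. We use three known results.

\begin{itemize}
\item[(A)] For a lattice $\Gamma\subset G$, the orthogonal complement of the constants in $L^2(\Gamma\backslash G)$ has no almost invariant vectors \cite[Theorem~1]{BC}.
\item[(B)] A subgroup of a lattice $\Gamma\subset G$ is co-amenable in $G$ if and only if it is co-amenable in $\Gamma$ \cite[Corollary~3]{BC}.
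\item[(C)] (Furstenberg's lemma, \cite[\S3.2]{Zi}.) Let $F$ be a local field of characteristic zero. If an unbounded subgroup of $\PGL(d,F)$ preserves a probability measure on $\PP(F^d)$, then a subgroup of finite index preserves a nonzero proper subspace of $F^d$. For $d=2$, the group is thus virtually solvable.
\end{itemize}

\begin{thm}\label{t:gap}
Let $\Gamma_1,\Gamma_2$ be non-uniform lattices in $G$. If $\Gamma_0=\Gamma_1\cap\Gamma_2$ is co-amenable in $G$, then $\Gamma_1$ and $\Gamma_2$ are commensurable.
\end{thm}

\subsection{Algebraic entries}

\begin{prop}\label{p:alg}
Theorem~\ref{t:gap} holds if the matrices of $\Gamma_1$ and $\Gamma_2$ have algebraic entries.
\end{prop}

\begin{proof}
Lattices are finitely generated. Thus there are a number field $K$ and a finite set $\Sigma$ of its places, containing the archimedean ones, such that all entries are $\Sigma$-integers of $K$. The $\Sigma$-integers are discrete in $\prod_{\pp\in\Sigma}K_\pp$, and the maps $\SL(2,K_\pp)\to\PGL(2,K_\pp)$ are proper. Hence
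\begin{equation}\label{e:discrete}
\Gamma_1\Gamma_2\ \text{ meets each compact subset of }\prod_{\pp\in\Sigma}\PGL(2,K_\pp)\text{ in a finite set.}
\end{equation}

Let $X=\prod_{\pp\in\Sigma}\PP(\mathrm{Mat}_2(K_\pp))$, a compact space. Let $Z$ be the quotient of $G\times G\times X$ by the action of $\Gamma_1\times\Gamma_2$ given by
\[
(\gamma_1,\gamma_2)(g_1,g_2,A)=(\gamma_1g_1,\ \gamma_2g_2,\ \gamma_1A\gamma_2^{-1}).
\]
The projection $Z\to\Gamma_1\backslash G\times\Gamma_2\backslash G$ is proper. The group $G$ acts on $Z$ by simultaneous right translation of $g_1$ and $g_2$, and
\[
\iota:\Gamma_0\backslash G\to Z,\qquad \Gamma_0h\mapsto[h,h,\mathrm{Id}]
\]
is equivariant.

\medskip\noindent{\bf Step 1: an invariant measure on $Z$.}
Take almost invariant unit vectors $\xi_j\in L^2(\Gamma_0\backslash G)$. The probability measures $\nu_j=|\xi_j|^2\,dh$ are almost invariant in total variation, uniformly on compact subsets of $G$. Write the projection of $\nu_j$ to $\Gamma_i\backslash G$ as $F_j^2\,dh$, with $F_j\ge0$. Since $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$, the unit vectors $F_j$ are almost invariant. By (A), they converge in $L^2$ to a constant. Thus the projections of the $\nu_j$ to each $\Gamma_i\backslash G$ are tight, and so are the $\iota_*\nu_j$. After passing to a subsequence, the latter converge to a $G$-invariant probability measure $\nu$ on $Z$.

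\medskip\noindent{\bf Step 2: singular matrices have measure zero.}
For $\pp\in\Sigma$, let $Z_\pp\subset Z$ be the closed invariant set on which $A_\pp$ has rank one. We claim that $\nu(Z_\pp)=0$.

Suppose first that $\Gamma_1$ is unbounded in $\PGL(2,K_\pp)$. Push the restriction of $\nu$ to $Z_\pp$ forward by the equivariant map
\[
Z_\pp\to\Gamma_1\backslash(G\times\PP^1(K_\pp)),\qquad [g_1,g_2,A]\mapsto[g_1,\operatorname{im}A_\pp].
\]
The result lifts to a Radon measure on $G\times\PP^1(K_\pp)$ that is invariant under right translations. It therefore has the form $dh\times\omega$, with $\omega$ finite. It is also $\Gamma_1$-invariant, hence so is $\omega$. As $\Gamma_1$ is not virtually solvable, (C) gives $\omega=0$.

If $\Gamma_2$ is unbounded, the same argument applies to $[g_2,\ker A_\pp]$. If both groups are bounded, then $\Gamma_1\Gamma_2$ has compact closure in $\PGL(2,K_\pp)$. The closure of the image of $\iota$, which supports $\nu$, is then disjoint from $Z_\pp$. This proves the claim.

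\medskip\noindent{\bf Step 3: no loss of mass.}
By Step 2, the open set $Z^\circ=Z\setminus\bigcup_\pp Z_\pp$ has full measure. Choose an open $W$, with compact closure in $Z^\circ$, such that $\nu(W)>0$. There are compact sets $C\subset G$ and $C'\subset\prod_\pp\PGL(2,K_\pp)$ such that $W$ lies in the image of $C\times C\times C'$.

If $\iota(\Gamma_0h)\in W$, there are thus $\gamma_i\in\Gamma_i$ with $\gamma_1h\in C$ and $\gamma_1\gamma_2^{-1}\in C'$. By \eqref{e:discrete}, the product $\gamma_1\gamma_2^{-1}$ has finitely many possible values. Each value determines the coset $\gamma_1\Gamma_0$. Since $\Gamma_0h\in\Gamma_0\gamma_1^{-1}C$, the set $\iota^{-1}(W)$ is relatively compact.

Now $\liminf\nu_j(\iota^{-1}W)\ge\nu(W)>0$. A vague limit of the $\nu_j$ is therefore a nonzero finite invariant measure on $\Gamma_0\backslash G$. Thus $\Gamma_0$ is a lattice, and it has finite index in $\Gamma_1$ and $\Gamma_2$.
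\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Passing to subgroups of finite index, we may suppose that the $\Gamma_i$ are torsion free. Each is then freely generated by the side pairings of an ideal polygon whose vertices are parabolic fixed points.

Let $\mathcal R\subset\R$ be the finitely generated ring generated by the entries of both groups. The homomorphisms $\mathcal R\to\R$ are the real solutions of a system of polynomial equations over $\Z$. By the Tarski--Seidenberg principle, those with algebraic values are dense among them. Choose such a homomorphism $\varphi$, close to the inclusion, and apply it to matrices entry by entry.

Since $\varphi$ preserves the condition that the trace be $\pm2$, the parabolic elements fixing the vertices of our polygons remain parabolic, with nearby fixed points. These points span new ideal polygons. Their sides are paired by the images of the generators, and their vertex cycles are parabolic. By Poincar\'e's polygon theorem, $\varphi$ maps each $\Gamma_i$ isomorphically onto a non-uniform lattice.

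By (B), $\Gamma_0$ is co-amenable in $\Gamma_1$. Hence $\varphi(\Gamma_1)\cap\varphi(\Gamma_2)$, which contains $\varphi(\Gamma_0)$, is co-amenable in $\varphi(\Gamma_1)$, and so in $G$. By Proposition~\ref{p:alg}, the two new lattices are commensurable. Thus
\[
\Gamma'=\{\gamma\in\Gamma_1:\varphi(\gamma)\in\varphi(\Gamma_2)\}
\]
is a lattice containing $\Gamma_0$. There is an isomorphism $\rho$ from $\Gamma'$ onto a subgroup of finite index of $\Gamma_2$ such that $\varphi\circ\rho=\varphi$. It is the identity on $\Gamma_0$, and it suffices to show that it is the identity on $\Gamma'$.

Let $\Gamma'$ act on $\PP(\mathrm{Mat}_2(\R))$ by $A\mapsto\gamma A\rho(\gamma)^{-1}$. This linear map has determinant one and norm $\|\gamma\|\,\|\rho(\gamma)\|$, so the action is unbounded. The subgroup $\Gamma_0$ fixes the class of $\mathrm{Id}$, and is co-amenable in $\Gamma'$ by (B). Hence there is an invariant probability measure. By (C), a subgroup of finite index of $\Gamma'$ preserves a nonzero proper subspace of $\mathrm{Mat}_2(\R)$.

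The connected group $\PGL_2\times\PGL_2$ preserves no such subspace, so the graph of $\rho$ is not Zariski dense in it. But the Zariski closure of this graph projects onto both factors. By Goursat's lemma it is the graph of an automorphism, so $\rho(\gamma)=g\gamma g^{-1}$ for some $g\in\PGL(2,\mathbb C)$. This $g$ centralizes $\Gamma_0$. The centralizer of a nontrivial element is virtually abelian, whereas $\Gamma_0$, being co-amenable in the non-amenable group $\Gamma'$, is not amenable. Therefore $g=1$.
\end{proof}

\section{Counting common cusps}\label{s:count}

In this section $\Gamma_1,\Gamma_2$ are incommensurable cusped lattices, and $\Gamma_0=\Gamma_1\cap\Gamma_2$. Implied constants depend only on the groups and on $J$. For $T\ge 1$, the set $\{\|g\|\le T\}$ has Haar measure $O(T^2)$ and contains $O(T^2)$ elements of $\Gamma_i$.

\subsection{Counting in cosets}

\begin{lem}\label{l:coset}
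There is a $\kappa\in(0,1)$ such that, uniformly for $\gamma\in\Gamma_1$ and $T\ge1$,
\[
\#\{M\in\gamma\Gamma_0:\|M\|\le T\}\ll T^{2-\kappa}.
\]
\end{lem}

\begin{proof}
By Theorem~\ref{t:gap}, the representation $\pi$ of $G$ on $L^2(\Gamma_0\backslash G)$ has no almost invariant vectors. For such a representation, the standard estimates of spherical functions \cite[Chapter~V]{HT} give a $\kappa\in(0,1)$ with
\[
|\langle\pi(g)\phi,\phi'\rangle|\ll\|g\|^{-\kappa}\,\|\phi\|_2\|\phi'\|_2
\]
for all rotation invariant $\phi,\phi'$.

Let $B=\{\|h\|<2\}$ and $\phi_\gamma(h)=\#\{M\in\gamma\Gamma_0:Mh\in B\}$. This is a rotation invariant function on $\Gamma_0\backslash G$, of integral $\vol B$. It is bounded by the number of elements of $\Gamma_1$ of norm less than $4$. Thus $\|\phi_\gamma\|_2\ll1$. Unfolding $\phi_1$ gives
\[
\int_{\|g\|\le4T}\int_B\phi_\gamma(hg)\,dh\,dg=\int_{\|g\|\le4T}\langle\pi(g)\phi_\gamma,\phi_1\rangle\,dg\ll T^{2-\kappa}.
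\]
If $\|M\|\le T$ and $h\in B$, every $g\in h^{-1}M^{-1}B$ has norm at most $4T$. Hence each $M$ being counted contributes $(\vol B)^2$ to the left hand side.
\end{proof}

\subsection{Three cusps determine the relative position}

\begin{proof}[Proof of Theorem~\ref{t:count}]
Call {\em admissible} the points counted in the statement. Let $1\le S\le T$, to be chosen below, and put $Y=S^2/T^2$. Cover $J$ by $O(T^2/S^2)$ disjoint intervals $[x,x+Y)$. An interval is {\em rich} if it contains at least three admissible points. The other intervals contain $O(T^2/S^2)$ admissible points in all.

Fix a rich interval, and let
\[
h=\begin{pmatrix}Y^{1/2}&xY^{-1/2}\\0&Y^{-1/2}\end{pmatrix},\qquad\text{so that}\quad\|h^{-1}\|\ll T/S.
\]
We claim that for each admissible $p$ in this interval, and for $i=1,2$, there is an $M\in\Gamma_i$ with
\begin{equation}\label{e:small}
M\cdot p=\infty,\qquad\|Mh\|\ll S.
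\end{equation}
Indeed, any $M\in\Gamma_i$ with $M\cdot p=\infty$ has bottom row $c\,(1,-p)$, with $|c|\le T$. The bottom row of $Mh$ is $c\,(Y^{1/2},(x-p)Y^{-1/2})$, of length $L\le\sqrt2\,S$. The same bound holds for the matrix $M'h$ of a second admissible point of the interval. Up to sign, the determinant of these two rows is the lower left entry of $MM'^{-1}$, which is not zero. By Shimizu's lemma, the nonzero lower left entries of $\Gamma_i$ are bounded away from zero. Thus $L\gg1/S$. The component of the top row of $Mh$ orthogonal to the bottom row has length $1/L\ll S$. Multiplying $M$ on the left by a translation in $\Gamma_i$, we can make the parallel component $O(L)$. This proves the claim.

For each admissible $p$ in a rich interval, choose two further admissible points $p',p''$ in that interval. Choose matrices $M_i,M_i',M_i''\in\Gamma_i$ satisfying \eqref{e:small} for $p,p',p''$. Define the {\em type} of $p$ to be
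\[
\big(M_1M_1'^{-1},\ M_1M_1''^{-1},\ M_2M_2'^{-1},\ M_2M_2''^{-1}\big).
\]
Each entry is a lattice element of norm $O(S^2)$, since for instance $M_1M_1'^{-1}=(M_1h)(M_1'h)^{-1}$. There are therefore $O(S^{16})$ types.

The transformation $M_2M_1^{-1}$ sends the three distinct points
\[
M_1\cdot p=\infty,\qquad M_1\cdot p'=M_1M_1'^{-1}\cdot\infty,\qquad M_1\cdot p''=M_1M_1''^{-1}\cdot\infty
\]
to the three corresponding points of index $2$. It is thus determined by the type. If $\tilde p$, in any rich interval, has the same type as $p$, then $M_2M_1^{-1}=\tilde M_2\tilde M_1^{-1}$, whence
\[
M_1^{-1}\tilde M_1=M_2^{-1}\tilde M_2\in\Gamma_0 .
\]
So the matrices $M_1$ of the points of a given type lie in a single coset of $\Gamma_0$. They satisfy $\|M_1\|\le\|M_1h\|\,\|h^{-1}\|\ll T$, and $M_1$ determines $p$. By Lemma~\ref{l:coset}, each type has $O(T^{2-\kappa})$ points.

The number of admissible points is therefore $O(T^2S^{-2}+S^{16}T^{2-\kappa})$. Taking $S=T^{\kappa/18}$ proves the theorem, with $\eta=\kappa/9$.
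\end{proof}

\section{First return type}\label{s:first}

\subsection{The cross-section}
We recall the setting of \cite[\S1.1, \S5.1]{AS}. For $M$ of bottom row $(c,d)$, let $\tau(M,x)=-2\log|cx+d|$ and
\[
\T_M(x,y)=\big(M\cdot x,\ (cx+d)^2y-c(cx+d)\big).
\]
This is an area preserving action, and $\tau$ is a cocycle. With $A(x,y)=\left(\begin{smallmatrix}x&xy-1\\1&y\end{smallmatrix}\right)$ and $g_s=\operatorname{diag}(e^{s/2},e^{-s/2})$, one has
\begin{equation}\label{e:flow}
M\,A(x,y)\,g_{\tau(M,x)}=A(\T_M(x,y)).
\end{equation}
The elements $A(x,y)g_s$ parametrize almost all of $G$, and we normalize Haar measure as $dx\,dy\,ds$.

Let $f$ be a piecewise M\"obius map of a bounded interval, with matrices in a cusped lattice $\Gamma$, and let $\tau_f(x)$ be the value of $\tau$ at the matrix applied to $x$. The map is of {\em first return type} if $\tau_f>0$ almost everywhere and there is a compact set $\Omega$ of positive area, fibering over the interval, with two properties. The associated planar map is a measurable automorphism of $\Omega$. For almost every $(x,y)\in\Omega$, no $M\ne1$ in $\Gamma$ satisfies both $\T_M(x,y)\in\Omega$ and $0\le\tau(M,x)<\tau_f(x)$.

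\subsection{The frequency of common approximants}
Frequencies of approximants were computed from the geodesic flow on finite covers by Fisher and Schmidt \cite{FS}, following Moeckel. We use the same idea on a common cover of two surfaces.

\begin{prop}\label{p:freq}
Let $f_1,f_2$ be of first return type, for commensurable cusped lattices $\Gamma_1,\Gamma_2$, with planar domains $\Omega_1,\Omega_2$. Let $\Gamma_0=\Gamma_1\cap\Gamma_2$, and let $\mathcal B$ be the set of elements of $\Gamma_1\Gamma_2$ that fix $\infty$. For almost every $x$ over which both domains have fibers of positive length, the common approximants have frequency
\[
\frac1{[\Gamma_1:\Gamma_0]\,\lambda(\Omega_1)}\sum_{B\in\mathcal B}\lambda(\Omega_1\cap\T_B\Omega_2)
\]
among the approximants of $f_1$. The sum has finitely many nonzero terms.
\end{prop}

\begin{proof}
Given $x$, define the {\em density} of a set of matrices as the limit of $1/s$ times the number of its elements with $0<\tau(M,x)\le s$. Let $\Delta$ be a lattice, $g\in G$, and $W\subset\R^2$ compact. For almost every $(x,y)$,
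\begin{equation}\label{e:dens}
\{M\in g\Delta:\T_M(x,y)\in W\}\quad\text{has density}\quad\lambda(W)/\vol(\Delta\backslash G).
\end{equation}
To see this, apply Birkhoff's theorem for the ergodic flow $g_s$ to the function on $\Delta\backslash G$ that counts the $M\in g\Delta$ with $Mh\in A(W)g_{[0,1]}$. Its integral is $\lambda(W)$. By \eqref{e:flow}, along the orbit of $A(x,y)$ each $M$ in \eqref{e:dens} is counted exactly during the time $[\tau(M,x),\tau(M,x)+1]$.

For almost every $x$ as in the statement, we can choose points $(x,y_i)\in\Omega_i$ that are typical for the countably many almost sure statements used below. The cumulative return times increase strictly to infinity, by recurrence. The first return property then shows that the matrices of the iterates of $f_i$ at $x$ are exactly the $M\in\Gamma_i$ with $\tau(M,x)>0$ and $\T_M(x,y_i)\in\Omega_i$. Their approximants are distinct, since two matrices with the same approximant have the same $\tau$. By \eqref{e:dens}, those of $f_1$ have density $\lambda(\Omega_1)/\vol(\Gamma_1\backslash G)$.

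A common approximant corresponds to a pair $(M_1,M_2)$ of such matrices with $B=M_1M_2^{-1}\in\mathcal B$. As $\Gamma_1\Gamma_2$ is a finite union of cosets of $\Gamma_2$, the set $\mathcal B$ is a finite union of cosets of the group of translations in $\Gamma_2$. Hence only finitely many $B$ send a point of the interval of $f_2$ into that of $f_1$.

Fix such a $B$, and let $W=\T_B\Omega_2$. The difference $\tau(M_1,x)-\tau(M_2,x)$ is constant. Up to finitely many exceptions, we must therefore count the $M$ in $\Gamma_1\cap B\Gamma_2$, a coset of $\Gamma_0$, for which $\tau(M,x)>0$ and
\[
\T_M(x,y_1)\in\Omega_1,\qquad \T_M(x,y_2)\in W.
\]
These two points are at distance $e^{-\tau(M,x)}|y_1-y_2|$. Consider the two subsets of the coset defined by $\T_M(x,y_1)\in W$ and by $\T_M(x,y_2)\in W$. They have the same density. Up to finitely many elements, both lie in the subset for which $\T_M(x,y_1)$ is within $1/N$ of $W$. Since $W$ is compact, the density of this last set tends to their common density as $N\to\infty$. Their symmetric difference thus has density zero, and we may replace $y_2$ by $y_1$.

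By \eqref{e:dens}, the contribution of $B$ has density $\lambda(\Omega_1\cap W)/\vol(\Gamma_0\backslash G)$. Summing over $B$, and dividing by the density of all approximants of $f_1$, gives the formula.
\end{proof}

\section{The comparison}\label{s:comp}

\subsection{Arbitrary algorithms}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) The group $\Gamma_0=\Gamma_1\cap\Gamma_2$ is a cusped lattice, and the denominators for $\Gamma_0,\Gamma_1,\Gamma_2$ agree on $\Gamma_0\cdot\infty$. Let $\ell$ be a Legendre constant for both algorithms. Let $E$ be the set of $x\in J\setminus\mathcal C$ at which both algorithms are defined and which are not cusps. For $x\in E$, only finitely many $p\in\Gamma_0\cdot\infty$ have $\theta_{\Gamma_0}(x,p)<\ell$.

The $\Gamma_0$-image of $\{\operatorname{Im}z>1/(2\ell)\}$ based at $p$ is a disc of radius $\ell/D_{\Gamma_0}(p)^2$. The vertical line down to $x$ thus meets only finitely many of these discs, and eventually avoids them all. Every geodesic ray ending at $x$ is asymptotic to this line. Its projection to $\Gamma_0\backslash G$ therefore eventually avoids the open set $\mathcal O$ of unit vectors based in the image of $\{\operatorname{Im}z>1/\ell\}$.

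By \cite[Theorem~B]{EKP}, the points of $\Gamma_0\backslash G$ whose forward orbit misses a given nonempty open set form a set of dimension less than $3$. The set $\{g\in G:g\cdot\infty\in E\}$ is covered by countably many translates, under the flow, of the lift of this set for $\mathcal O$. It is also locally diffeomorphic to $E\times\R^2$. Hence $\dim E+2<3$.

(2) Put $D=\max(D_{\Gamma_1},D_{\Gamma_2})$. By the Dirichlet property, for each $x\in\mathcal C$ there is an integer $N$ such that $|x-p|\le N/D(p)^2$ for infinitely many $p\in\Gamma_1\cdot\infty\cap\Gamma_2\cdot\infty$. For fixed $N$, these $p$ lie in a bounded interval. By Theorem~\ref{t:count}, the sum of $D(p)^{-2s}$ over that interval converges when $s>1-\eta/2$. The set of points lying in infinitely many of the intervals $|x-p|\le N/D(p)^2$ thus has dimension at most $1-\eta/2$. Taking the union over $N$ gives $\dim\mathcal C\le1-\eta/2$.
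\end{proof}

\subsection{The Rosen and Veech algorithms}

\begin{proof}[Proof of Theorem~\ref{t:RV}]
(1) Every approximant of $v$ is visible, by Lemma~\ref{l:veech}. Conversely, suppose that $u_{2j}$ is visible. If it were not an approximant of $v$, Lemma~\ref{l:veech} would give $x_{2j}\delta_{2j}>0$ and $|\delta_{2j}|<\mu<\beta$, contrary to Lemma~\ref{l:rosen}. The criterion is now the second statement of Lemma~\ref{l:rosen}, with $i=2j-1$. At a common approximant both algorithms use the matrix of that vertex, so the orbits meet.

(2) If $|x_i|<\cot2t$, then $x_{i+1}$ has the sign of $x_i$. The description of $E_q$ thus follows from (1). Lemma~\ref{l:regular} and Theorem~\ref{t:main} give $\dim E_q<1$.

For the lower bound, let $I'=[\tan t,m]$ and $\Psi_l=UP^lU$ for $l\ge1$. We have $U\cdot I'=[0,\cot2t]$, and $U$ sends $(m,\infty)$ to $(\cot2t,m)\subset I'$. The $\Psi_l$ therefore map $I'$ onto pairwise disjoint subintervals of $I'$. If $x=\Psi_l\cdot z$, with $z\in I'$ not a vertex, then
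\[
x>0,\qquad k(x)=U\cdot z\in(0,\cot2t),\qquad k^2(x)=z .
\]
Apart from vertices, the limit set of any finite subfamily of the $\Psi_l$ thus lies in $E_q$.

The derivative of $U$ at $z$ is $(z\sin t+\cos t)^{-2}$, which is at most $\cos^2t$ for $z\ge\tan t$. So the $\Psi_l$ are contractions of $I'$, and $b_l=\min_{I'}\Psi_l'$ is of order $l^{-2}$. Since $\sum b_l^{1/2}$ diverges, some finite subfamily has $\sum b_l^{s}=1$ for an $s>1/2$. Its limit set has dimension at least $s$, by \cite[Proposition~9.7]{Fa}.

(3) By \cite[Theorem~1 and \S5.3]{AS}, the maps $r$ and $v$ are of first return type for $V$. Their planar domains, found in \cite[\S3.4, \S4.3]{AS}, are symmetric about the origin and have areas
\[
\lambda(\Omega_r)=2\log\cot(t/2),\qquad\lambda(\Omega_v)=2\log(8\cos^2t).
\]
In the coordinate $\delta$ given by $y=1/(x-\delta)$, the domain $\Omega_r$ is the region \eqref{e:inv}. Over $x>0$, the domain $\Omega_v$ is the region $|\delta|\ge m$, with a subset of $\{m\le\delta<\mu\}$ removed. Over $x>0$, their intersection therefore lies above $y=1/(x-\beta)$. It lies below $y=1/(x+\beta)$ for $x<\tan t$, and below $y=1/(x+m)$ for $x>\tan t$. Hence
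\[
\begin{aligned}
\tfrac12\lambda(\Omega_r\cap\Omega_v)
&=\int_0^m\frac{dx}{\beta-x}+\int_0^{\tan t}\frac{dx}{x+\beta}+\int_{\tan t}^m\frac{dx}{x+m}\\
&=\log\left(\frac{\beta+\tan t}{\beta-m}\cdot\frac{2m}{m+\tan t}\right)
=\log\left(\frac{1+\cos t}{\cos t}\cdot2\cos^2t\right).
\end{aligned}
\]
Now apply Proposition~\ref{p:freq} with $\Gamma_1=\Gamma_2=V$. Here $\mathcal B=\langle P\rangle$, and only $B=1$ contributes.
\end{proof}

\begin{rem}
The boundary just used is the one described in \cite[\S6.1]{AS}. The area stated in the arXiv version of that paper lacks the factor $2$ inside the logarithm. As $q\to\infty$, the proportion of Veech approximants that are common tends to $\log4/\log8=2/3$, rather than to $1/3$.
\end{rem}

\subsection{No uniform bound}\label{ss:sharp}
Finally, $\dim\mathcal C$ can be arbitrarily close to $1$ for incommensurable lattices, even with $\Gamma_1=\PSL(2,\Z)$.

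Let $\sigma_j(z)=2j-1/(z-2j)$, the half-turn about the top of the semicircle on $[2j-1,2j+1]$. Let $\Delta_N\subset\Gamma_1$ be generated by the $\sigma_j$ with $|j|\le N$ and the translation by $4N+4$. Split $[2N+1,2N+3]$ at an irrational point, and adjoin to $\Delta_N$ the half-turns about the tops of the semicircles on the two pieces. By Poincar\'e's theorem we obtain a cusped lattice $\Gamma_2$. It has an irrational cusp, so it is not commensurable with $\Gamma_1$.

The group generated by all the $\sigma_j$ is normal, with cyclic quotient, in the lattice $\langle\sigma_0,z\mapsto z+2\rangle$. It is thus co-amenable, and has critical exponent $1$. The exponent of an increasing union of groups is the supremum of their exponents \cite{Su1}, so the exponent $d_N$ of $\Delta_N$ tends to $1$.

The group $\Delta_N$ is geometrically finite. By ergodicity of its geodesic flow \cite{Su2}, almost every $x$ for its Patterson measure satisfies $\liminf\theta(x,p)=0$ along $p\in\Delta_N\cdot\infty$. Every set of positive Patterson measure has dimension at least $d_N$, see \cite{SV}. Let $J$ be a neighborhood of the limit point $0$. By the Legendre property, any two regular algorithms on $J$ for $\Gamma_1$ and $\Gamma_2$ then have $\dim\mathcal C\ge d_N$.

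\end{document}
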